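# Finite generation and noetherianity of noncommutative invariants in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy proved that for a finite group $G\subset GL(W)$, the twisted commutative algebra $T(W)^G$ is noetherian if $p\nmid|G|$ and is not finitely generated otherwise. We extend this dichotomy to finite group schemes, and its negative half to reductive groups. We give an exact criterion for finite generation when $G^0$ is semisimple and $W$ is a sum of $G^0$-modules of dimension at most $p$. We then show that the dichotomy fails for classical groups: in every positive characteristic, some $T(W)^{GL_2}$ is generated by one element but is not noetherian. Finally, we show that the vector invariants of a reductive subgroup of $SL(W)$ are $GL_\infty$-noetherian only if the group is linearly reductive.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$, and let $W$ have dimension $n$. A *reductive group* is a smooth affine group whose identity component $G^0$ is reductive. Finite groups are included.

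The tensor algebra $T(W)$, with the action of $\mathfrak S_N$ on $W^{\otimes N}$, is a twisted commutative algebra (tca), and so is $T(W)^G$. Subalgebras and ideals of a tca are required to be stable under the symmetric groups. Put
$$S_M=\operatorname{Sym}(W\otimes k^M),\qquad S=\bigcup_M S_M .$$
The ring $S^G$ of vector invariants has an action of $GL_\infty$. Call it *boundedly generated* if it is generated in bounded degree. Its multilinear part is $T(W)^G$. Hence if $S^G$ is generated in degrees $\le d$, so is the tca $T(W)^G$.

### Previously known results

- Koryukin [Ko] proved that $T(W)^G$ is finitely generated for linearly reductive $G$.
- For finite groups, Ganapathy [G1, Theorem 1.1] proved the dichotomy in the abstract, using Richman's lower bound [R].
- For finite group schemes, Kemper, Liedtke and Ott [KLO] proved Noether's bound in the linearly reductive case. They also showed that $S^G$ is not boundedly generated for a two-dimensional representation of $\alpha_q$.
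- Let $G$ be split reductive over $\mathbb Z$, and let $W$ have a good filtration over $\mathbb Z$. Derksen and Makam [DM] proved bounded generation for $p>2Q(n+1)+n$. Here $Q=\max(2,\frac38n\delta^2)$, and $\delta$ is the least degree in which the integral invariants of $n$ vectors generate a subring over which all of them are finite. Ganapathy [G1, Theorem 1.3] deduced that $T(W)^G$ is finitely generated for $p\gg0$, and raised the question of noetherianity.
- Ganapathy found non-noetherian commutative $GL_\infty$-algebras: $\operatorname{Sym}(\bigwedge^2k^\infty)$ for $p=2$ [G2], and an algebra with generators of degrees $1,\dots,p$ for each $p$ [G3].

In positive characteristic, $GL_\infty$-algebras and tcas are not equivalent. I know of no earlier example of a finitely generated non-noetherian tca over a field.

### New results

Some statements assume that $\det$ has finite order on $G$. This is automatic if $G$ is finite, $G^0$ is semisimple, or $W$ is self-dual. Some such hypothesis is needed, since a group containing all scalars has only constant invariants.

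**Theorem A.** *Let $G\subset GL(W)$ be a closed subgroup scheme.*

1. *If $G$ is reductive, $\det$ has finite order on $G$, and $p$ divides $|G/G^0|$, then $T(W)^G$ is not finitely generated.*
2. *If $G$ is a finite group scheme, the following are equivalent: $T(W)^G$ is finitely generated; $T(W)^G$ is noetherian; $S^G$ is boundedly generated; $G$ is linearly reductive. When they hold, degrees $\le|G|$ suffice.*

The new implication in (2) is that finite generation forces linear reductivity. Thus Richman's unboundedness holds for every faithful representation of every finite group scheme that is not linearly reductive.

**Theorem B.**

1. *Let $W$ be a representation of a reductive group $G$ with $p\nmid|G/G^0|$. If every $\bigwedge^iW$ has a good filtration over $G^0$, then $S^G$ is boundedly generated.*
2. *Let $G\subset GL(W)$ be reductive with $G^0$ semisimple or trivial. Suppose $W$ is a direct sum of $G^0$-modules of dimension $\le p$. The following are equivalent:*
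   - *(a) $T(W)^G$ is finitely generated;*
   - *(b) $S^G$ is boundedly generated;*
   - *(c) $p\nmid|G/G^0|$, and all $G^0$-composition factors of $W$ have $p$-restricted highest weights.*

For finite groups the hypothesis on $W$ in (2) is vacuous. Part (1) lowers the threshold in [G1, Theorem 1.3] to $p\ge n$ (Corollary 4.1). This is optimal up to a factor of two (Remark 6.2).

**Theorem C.** *In each case below, the tca $T(W)^{GL(V)}$ is generated by one element and has an infinite strictly ascending chain of ideals.*

1. *$\dim V=2$ and $W=\operatorname{Sym}^{2q-2}V\oplus V^*$, where $q>2$ is a power of $p$.*
2. *$p\ge5$, $\dim V=p-1$, and $W=V^{\otimes3}\oplus V^*$. Here the generator has degree $4$.*

**Theorem D.** *Let $G\subset GL(W)$ be reductive, with $\det$ of finite order on $G$. Then $S^G$ satisfies the ascending chain condition on $GL_\infty$-stable ideals if and only if $G$ is linearly reductive.*

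By the first fundamental theorems [DP], the vector invariants of $SL_2$ are a quotient of $\operatorname{Sym}(\bigwedge^2k^\infty)$. For odd $p$, those of $O_3$ are a quotient of $\operatorname{Sym}(\operatorname{Sym}^2k^\infty)$. For $p=2$, the functor $\operatorname{Sym}^2$ surjects onto $\bigwedge^2$. So **both polynomial rings fail to be $GL_\infty$-noetherian in every positive characteristic**.

The representations in Theorem C depend on $p$. We do not decide whether the tca $T(W)^G$ is noetherian for fixed $(G,W)$ and $p\gg0$. Theorem D answers the corresponding question for $S^G$ negatively.

## 2. Preliminaries

We regard $S_M$ as the ring of polynomial functions of $\xi_1,\dots,\xi_M\in W^*$. Its part of multidegree $\alpha$ is $\operatorname{Sym}^\alpha W=\bigotimes_i\operatorname{Sym}^{\alpha_i}W$.

The tca $T(W)^G$ is generated in degrees $\le d$ exactly when every multilinear invariant is a sum of products of multilinear invariants in disjoint sets of at most $d$ variables.

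A module for a connected reductive group $\Gamma$ is *good* if it is filtered by dual Weyl modules $\nabla(\lambda)$. It is *tilting* if it and its dual are good. We use the following standard facts [J1, II.4 and II.E].

**(F1)** Good modules have $H^1=0$. They are closed under tensor products, extensions, summands, and cokernels of injections.

**(F2)** For $GL(W)$, exterior and symmetric powers are dual Weyl modules. For a partition $\lambda$ with column lengths $\lambda'_j$, put $\bigwedge^{\lambda'}W=\bigotimes_j\bigwedge^{\lambda'_j}W$.

- The natural surjection $\bigwedge^{\lambda'}W\to\nabla(\lambda)$ has kernel filtered by modules $\nabla(\mu)$ with $\mu<\lambda$.
- The multiplication map $W^{\otimes|\alpha|}\to\operatorname{Sym}^\alpha W$ has good kernel.
- Every indecomposable polynomial tilting module is a summand of some $\bigwedge^{\lambda'}W$ [D].

**(F3)** Let $\Gamma$ be $GL(W)$, or the product of a torus and a simply connected semisimple group. The Steinberg module $St=\nabla((p^j-1)\rho)$ is simple and tilting. For a fixed finite-dimensional $X$, the module $St\otimes X$ is good for $j\gg0$. This follows from the tensor identity and Kempf vanishing.

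**Lemma 2.1.** *Let $\Gamma$ act on $W$. Let $Q$ be a $\Gamma$-module such that $Q^*$ and all $Q\otimes\bigwedge^iW$, $0\le i\le n$, are good. Then $Q\otimes X$ is good over $\Gamma$ for every good polynomial $GL(W)$-module $X$.*

*Proof.* The module $Q$ is a summand of $Q\otimes Q^*\otimes Q$. Hence $Q\otimes X\otimes X'$ is a summand of $(Q\otimes X)\otimes Q^*\otimes(Q\otimes X')$. The class of $X$ with $Q\otimes X$ good is therefore closed under tensor products, so it contains every $\bigwedge^{\lambda'}W$. By (F1), (F2) and induction on $\lambda$, it contains every polynomial $\nabla(\lambda)$, and it is closed under extensions. ∎

For a cocharacter $\tau$ and a module $X$, write $X_{\ge i}$ for the sum of the $\tau$-weight spaces of weight $\ge i$. Define $X_{>0}$ and $X_{<0}$ similarly.

**Kempf's theorem** [Ke, Theorem 3.4]. *Let $G$ be reductive, $v$ a vector in a representation, and $Z$ a closed $G$-stable set that meets $\overline{G^0v}$ but does not contain $v$. There is a cocharacter $\tau$ with $\lim_{t\to0}\tau(t)v\in Z$ such that $\lim_{t\to0}\tau(t)g\tau(t)^{-1}$ exists for every $g\in G$ fixing $v$. In particular, each such $g$ preserves the filtrations $X_{\ge i}$.*

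For disconnected $G$, use a $G$-invariant norm on cocharacters. Then $g$ preserves the set of optimal cocharacters. That set is one orbit of the unipotent radical of the optimal parabolic, which gives the statement.

## 3. An obstruction to finite generation

In Lemma 3.1 and Proposition 3.2, $G\subset GL(W)$ is a closed subgroup scheme, $G'=G^0_{\rm red}$ is reductive, and $\det$ has finite order on $G$.

As in Richman's work, the aim is to find invariants of unbounded degree with bounded order of vanishing along a subspace. The next lemma supplies them for all such groups.

**Lemma 3.1.** *There are $r\ge0$ and $0\ne c\in(W^{\otimes r})^G$ with the following property. For every $\alpha$ and every $h\in(\operatorname{Sym}^\alpha W)^G$, the element $c\otimes h$ lifts to an invariant in $W^{\otimes r}\otimes W^{\otimes|\alpha|}$.*

*Proof.* Take a central isogeny $\Gamma\to G'$ with $\Gamma$ as in (F3). Choose $St$ so that all $St\otimes\bigwedge^iW$ are good. The module $Y'=St\otimes St^*$ descends to $G'$.

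Let $N_\alpha$ be the kernel of $W^{\otimes|\alpha|}\to\operatorname{Sym}^\alpha W$. By Lemma 2.1, $Y'\otimes N_\alpha$ is good over $\Gamma$. Inflation is injective on $H^1$, so $H^1(G',Y'\otimes N_\alpha)=0$.

Since $G/G'$ is finite, induction from $G'$ is exact and $Y=\operatorname{ind}_{G'}^GY'$ is finite-dimensional. We get $H^1(G,Y\otimes N_\alpha)=0$ for all $\alpha$, and $Y^G=(Y')^{G'}\ne0$. Fix $0\ne y\in Y^G$. Then every $y\otimes h$ lifts to $(Y\otimes W^{\otimes|\alpha|})^G$.

It remains to find a $G$-map $\theta\colon Y\to W^{\otimes r}$ with $\theta(y)\ne0$, since we may then take $c=\theta(y)$.

The quotient $GL(W)/G'$ is affine because $G'$ is reductive. It maps finitely onto $GL(W)/G$, which is therefore affine by Chevalley's theorem. Thus the evaluation map $\operatorname{ind}_G^{GL(W)}Y^*\to Y^*$ is surjective. Dualizing, $Y$ embeds over $G$ in a finite-dimensional $GL(W)$-module $X$.

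For a large Steinberg module $St'$ of $GL(W)$, the module $X$ embeds in $X\otimes St'\otimes St'^*$, which is tilting by (F3). Twisting by a power of $\det$ that is trivial on $G$ makes this module polynomial. By (F2) and the antisymmetrization maps $\bigwedge^iW\hookrightarrow W^{\otimes i}$, it embeds in a direct sum of tensor powers of $W$. Some component of the resulting embedding of $Y$ is nonzero on $y$. ∎

For a closed subgroup scheme $H\subset G$, put
$$U=(W^*)^H,\qquad U_1=\{\xi\in U:\ \xi(W^H)=0\}.$$
Let $x=(x_1,\dots,x_a)$ be a basis of $U_1$ and $y=(y_1,\dots,y_b)$ a basis of $U$.

**Proposition 3.2.** *If $T(W)^G$ is finitely generated, then the closure of $G'\cdot(x,y)$ meets $Z=\{0\}\times(W^*)^b$.*

*Proof.* Suppose not. The $G_{\rm red}$-orbit closure is a finite union of translates of the $G'$-orbit closure, so it also misses $Z$. By geometric reductivity, some $G_{\rm red}$-invariant polynomial $h$ vanishes on $Z$ and not at $(x,y)$. A sufficiently high $p^e$-th power of $h$ is $G$-invariant.

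Passing to a component, we may assume that $h$ is $G$-invariant and multihomogeneous, with $h(x,y)\ne0$. Since $h$ vanishes on $Z$, it has positive degree in one of the first $a$ variables.

Take $c$ from Lemma 3.1, and choose $\zeta\in(W^*)^r$ with $c(\zeta)\ne0$. Lift $c\otimes h^t$ to a multilinear invariant $F_t$. Then $F_t$ is nonzero on a tuple consisting of $\zeta$ followed by vectors of $U$, at least $t$ of which lie in $U_1$.

Now let $f$ be any multilinear invariant. If we substitute vectors of $U$ in all arguments but one, we obtain an element of $W^H$. So $f$ vanishes whenever all its arguments lie in $U$ and at least one lies in $U_1$.

Suppose $T(W)^G$ is generated in degrees $\le d$. Then some product of invariants of degree $\le d$ is nonzero on our tuple. Every factor that receives a vector of $U_1$ must also receive one of the $r$ entries of $\zeta$. Hence $t\le rd$, which fails for large $t$. ∎

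Suppose $H$ is $\alpha_p$, or is generated by a unipotent element $u\ne1$. Let $E$ be the operator on $W^*$ given by a generator of $\operatorname{Lie}H$, or by $u-1$. It is nilpotent and nonzero, so
$$U=\ker E,\qquad U_1=\ker E\cap\operatorname{im}E\ne0. \tag{3.1}$$
If $G$ is also smooth and $T(W)^G$ is finitely generated, Kempf's theorem applied to $(x,y)$ gives a cocharacter $\tau$ with
$$U\subset W^*_{\ge0},\qquad U_1\subset W^*_{>0}. \tag{3.2}$$

**Proof of Theorem A(1).** The unipotent elements of $G\smallsetminus G^0$ form a closed, conjugation-stable set. It is nonempty by Jordan decomposition. Choose $u$ in it whose fixed space $U\subset W^*$ has the largest possible dimension, and put $H=\langle u\rangle$.

Suppose $T(W)^G$ is finitely generated, and take $\tau$ as above. By (3.1) and (3.2), $W^*_{>0}\ne0$. The weights of $\tau$ sum to zero because $\det$ has finite order, so $W^*_{<0}\ne0$.

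Since $u$ fixes $(x,y)$, the limit $u_0=\lim_{t\to0}\tau(t)u\tau(t)^{-1}$ exists. It is unipotent, lies outside $G^0$, and commutes with $\tau$. By semicontinuity, its fixed space on $W^*_{\ge0}$ has dimension at least $\dim U$. It also fixes a nonzero vector of $W^*_{<0}$. This contradicts the choice of $u$. ∎

**Proof of Theorem A(2).** If $G$ is not linearly reductive, it contains a subgroup $H$ isomorphic to $\alpha_p$ or $\mathbb Z/p$ [LMM, Lemma 2.3]. Here $G'=1$, and $(x,y)\notin Z$ by (3.1). Proposition 3.2 shows that $T(W)^G$ is not finitely generated. Hence it is not noetherian, and $S^G$ is not boundedly generated.

If $G$ is linearly reductive, then $S^G$ is generated in degrees $\le|G|$ by [KLO]. The tca $T(W)$ is noetherian [SS], and the Reynolds operator transfers this to $T(W)^G$, as in [G1]. ∎

## 4. Proof of Theorem B

### Part (1)

Like [DM], we use the Cauchy filtration. The additional ingredient is the algebra
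$$C=\bigoplus_\lambda\nabla(\lambda),$$
the sum of the polynomial dual Weyl modules of $GL(W)$ under Cartan multiplication. The maps in (F2) make $C$ a quotient of $\operatorname{Sym}(\bigoplus_{i\ge1}\bigwedge^iW)$. By the Nagata–Haboush theorem, $C^G$ is generated by finitely many elements $c_s\in\nabla(\lambda_s)^G$.

We show that every $S_M^G$ is generated in degrees $\le b=\max_s|\lambda_s|$.

By Lemma 2.1 with $Q=k$, the kernel of $\bigwedge^{\lambda_s'}W\to\nabla(\lambda_s)$ is good over $G^0$. Since $p\nmid|G/G^0|$, its first $G$-cohomology vanishes. So $c_s$ lifts to an invariant $\tilde c_s\in\bigwedge^{\lambda'_s}W$.

Products of minors give maps
$$\pi_\lambda\colon{\textstyle\bigwedge^{\lambda'}}W\otimes{\textstyle\bigwedge^{\lambda'}}k^M\to S_M .$$
By [ABW, Theorem III.1.4], adding their images in a suitable order gives a finite filtration of each graded piece of $S_M$. The map $\pi_\lambda$ identifies the corresponding subquotient with $\nabla(\lambda)\otimes\nabla_{GL_M}(\lambda)$.

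Let $f$ be an invariant in the step of the filtration indexed by $\lambda$. Its class lies in $\nabla(\lambda)^G\otimes\nabla_{GL_M}(\lambda)$. The space $\nabla(\lambda)^G$ is spanned by products $c_{s_1}\cdots c_{s_t}$ with $\sum_j\lambda_{s_j}=\lambda$. The columns of $\lambda$ are those of the $\lambda_{s_j}$ taken together. So the class of $f$ is a sum of classes of products
$$\prod_j\pi_{\lambda_{s_j}}(\tilde c_{s_j}\otimes v_j),\qquad v_j\in{\textstyle\bigwedge^{\lambda'_{s_j}}}k^M .$$
Each factor is an invariant of degree $\le b$. Subtract these products from $f$ and induct on the filtration. ∎

**Corollary 4.1.** *Let $G$ be connected reductive and $W$ good. If $p\ge n$, then $S^G$ is boundedly generated and $T(W)^G$ is finitely generated. If $W$ is tilting, $p>n/2$ suffices.*

*Proof.* For $i<p$, the module $\bigwedge^iW$ is a summand of $W^{\otimes i}$, and $\bigwedge^nW$ is a character. For tilting $W$, also use $\bigwedge^iW\cong\bigwedge^{n-i}W^*\otimes\det$. ∎

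### Part (2)

By Jantzen's theorem [J2], modules of dimension $\le p$ for a connected reductive group are semisimple. So $W$ is semisimple over $G^0$. Let $\Gamma_1\times\dots\times\Gamma_m\to G^0$ be the simply connected cover, with each $\Gamma_i$ simple. We use Curtis's theorem that restricted simple modules remain simple over the Lie algebra [J1, II.3.15].

We already know that (b) implies (a).

**(c) implies (b).** We first recall an estimate going back to Serre and Jantzen (compare [J2]): a restricted simple $\Gamma_i$-module $L(\mu)$ of dimension $\le p$ equals $\nabla(\mu)$.

Assume $\mu\ne0$. If $p\le3$, then $\dim\Gamma_i\le8$, so $\Gamma_i$ has type $A_1$ or $A_2$. Thus in all cases the negative simple root vectors generate $\mathfrak n^-$. By Curtis's theorem, $L(\mu)$ has a weight at every height between its highest and lowest weights. Hence
$$\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle\le\dim L(\mu)-1\le p-1 .$$

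Let $\gamma$ be the highest coroot. Choose a simple coroot that pairs positively with $\mu$, and join it to $\gamma$ by a chain of coroots, adding one simple coroot at each step. The chain has $\langle\rho,\gamma\rangle$ members, and each pairs positively with $\mu$. So the displayed sum is at least $\langle\mu+\rho,\gamma\rangle-1$. Thus $\langle\mu+\rho,\gamma\rangle\le p$, and $L(\mu)=\nabla(\mu)$ by [J1, II.5.6].

Under (c), each simple summand of $W$ is an outer tensor product of such modules. It is therefore good, of dimension $\le p$, and its exterior powers are good as in Corollary 4.1. By (F1), every $\bigwedge^iW$ is good. Now apply part (1).

**(a) implies (c).** Theorem A(1) gives $p\nmid|G/G^0|$. Suppose some simple summand of $W^*$ is not restricted, say for $\Gamma_1$.

Decompose $W^*$ into simple modules $L$. By Steinberg's tensor product theorem,
$$L=R_L\otimes Q_L,\qquad Q_L=C_L^{(1)}\otimes D_L .$$
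Here $R_L$ is a restricted simple $\Gamma_1$-module, $C_L^{(1)}$ is the Frobenius twist of a simple $\Gamma_1$-module, and $D_L$ is a module for the other factors.

Let $H\cong\alpha_p$ be the Frobenius kernel of a root subgroup of $\Gamma_1$. It embeds in $G$ and acts trivially on each $Q_L$. Take $\tau$ as in (3.2), and replace it by a multiple that lifts to the cover. Write $\max X$ and $\min X$ for the extreme $\tau$-weights of a module $X$. The weights of each module sum to zero, so $\min X\le0\le\max X$.

For every $L$ there is $0\ne v\in R_L$ with $v\otimes Q_L\subset U$. By (3.2),
$$\max R_L+\min Q_L\ge0. \tag{4.1}$$
By (3.1), for some $L$ we can arrange $v\otimes Q_L\subset U_1$, and then (4.1) is strict. So the $\Gamma_1$-component of $\tau$ is nontrivial. Let $\delta>0$ be the maximum of $\langle\alpha,\tau\rangle$ over the roots of $\Gamma_1$.

Now choose $L$ with $C_L$ nontrivial. Since $R_L$ is simple over the Lie algebra, its consecutive $\tau$-weights differ by at most $\delta$. Thus
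$$\max R_L\le(\dim R_L-1)\delta .$$

Every root subgroup acts nontrivially on $C_L$, so $\max C_L-\min C_L\ge\delta$. Its weights sum to zero, so $\min C_L\le-\delta/\dim C_L$. Since $\dim R_L\dim C_L\le p$, we get
$$\min Q_L\le p\min C_L\le-\delta\dim R_L .$$
The last two displays contradict (4.1). ∎

## 5. The Frobenius trace

Fix a power $q>1$ of $p$. The ring $k[z_1,\dots,z_m]$ is free over its subring of $q$-th powers, with basis the monomials whose exponents are all less than $q$. Let $\Phi(f)$ be the coefficient of $(z_1\cdots z_m)^{q-1}$ in this basis.

Up to taking a $q$-th root, $\Phi$ is the iterated Cartier operator on top forms. That operator is independent of coordinates [BK, §1.3], which gives
$$\Phi(\gamma f)=\det(\gamma)^{q-1}\,\gamma\Phi(f)\qquad(\gamma\in GL_m). \tag{5.1}$$

Let $f$ have degree $n(q-1)$ in a vector variable $\xi$ with $n$ coordinates. Write $\int_\xi f$ for the coefficient of the product of the $(q-1)$-st powers of these coordinates. By (5.1), this operation is $SL_n$-equivariant. Also by (5.1), and by density, linear forms $\ell_1,\dots,\ell_n$ satisfy
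$$\int_\xi(\ell_1(\xi)\cdots\ell_n(\xi))^{q-1}=\det(\ell_1,\dots,\ell_n)^{q-1}. \tag{5.2}$$

Write $[\cdots]$ for the determinant of $n$ vectors, and put
$$P(\xi_1,\dots,\xi_N)=\prod_{i=1}^{N-n+1}[\xi_i,\dots,\xi_{i+n-1}]^{q-1}.$$
Such products of consecutive minors are familiar from Frobenius splittings of Grassmannians.

**Lemma 5.1.** *For $n\ge2$ and $n\le j\le N-n+1$,*
$$\int_{\xi_j}P(\xi_1,\dots,\xi_N)=\pm P(\xi_1,\dots,\widehat{\xi_j},\dots,\xi_N).$$

*Proof.* Let $a_1,\dots,a_{n-1}$ be the vectors immediately before $\xi_j$, and $b_1,\dots,b_{n-1}$ those immediately after it. The brackets containing $\xi_j$ are
$$\ell_s(\xi_j)=[a_s,\dots,a_{n-1},\xi_j,b_1,\dots,b_{s-1}],\qquad 1\le s\le n.$$
For a further generic vector $b_n$, the matrix $(\ell_s(b_t))$ is triangular. Taking its determinant and cancelling $[b_1,\dots,b_n]$ gives
$$\det(\ell_1,\dots,\ell_n)=\pm\prod_{s=1}^{n-1}[a_s,\dots,a_{n-1},b_1,\dots,b_s].$$
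These are exactly the brackets created by deleting $\xi_j$. Apply (5.2). ∎

## 6. Proof of Theorem C

Let $X=\operatorname{Sym}^\alpha V$ with $d=|\alpha|\ge1$. Put $W=X\oplus V^*$ and $A=T(W)^{GL(V)}$. Both cases of the theorem have this form.

**Lemma 6.1.** *The tca $A$ is generated by the multiplication map $V^{\otimes d}\to X$, viewed as an element $s\in X\otimes(V^*)^{\otimes d}\subset W^{\otimes(d+1)}$.*

*Proof.* Decompose $W^{\otimes N}$ according to which slots carry $X$ and which carry $V^*$. By the action of scalars, a summand with $b$ slots of type $X$ has invariants only if it has $db$ slots of type $V^*$. Its invariants are then $\operatorname{Hom}_{GL(V)}(V^{\otimes db},X^{\otimes b})$.

The kernel of $V^{\otimes db}\to X^{\otimes b}$ is good, and so is $(V^*)^{\otimes db}$. By (F1), each such homomorphism lifts to $\operatorname{End}_{GL(V)}(V^{\otimes db})$. This algebra is spanned by permutations in every characteristic [DP]. So the invariants are spanned by permuted copies of $s^{\otimes b}$. ∎

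Let $\Omega\in(V^*)^{\otimes\dim V}$ be the determinant. For $0\ne z\in(X^{\otimes N})^{SL(V)}$, the integer $dN$ is divisible by $\dim V$, and
$$\hat z=z\otimes\Omega^{\otimes dN/\dim V}\in A .$$

Suppose $z$ has degree $M$, and $\hat z$ lies in the ideal generated by elements $\hat z'$ with $0<\deg z'<M$. Project onto the summand $X^{\otimes M}\otimes(V^*)^{\otimes dM}$, and absorb the copies of $\Omega$ into the cofactors. This gives
$$\hat z=\sum z'\otimes g. \tag{6.1}$$
In each term, $z'$ occupies a nonempty proper subset of the $X$-slots, in some order. The cofactor $g$ is an $SL(V)$-invariant occupying the remaining $X$-slots and all the $V^*$-slots.

### Case (1)

Here $\dim V=2$, $d=2q-2>2$ and $X=\operatorname{Sym}^dV$. Write $[ij]$ for the determinant of the $i$-th and $j$-th vector variables, and put
$$z_N=([12][23]\cdots[N1])^{q-1}\in(X^{\otimes N})^{SL_2}\qquad(N\ge2).$$
Cycles were used in characteristic two in [G2], following Draisma, Krasilnikov and Krone.

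We claim that $\hat z_M$ is not in the ideal generated by $\hat z_2,\dots,\hat z_{M-1}$. Otherwise (6.1) holds with $z=z_M$. Apply two $SL_2$-equivariant operations to it:

- Contract the $V^*$-slots $(2,3),(4,5),\dots,(dM-2,dM-1)$ with the symplectic pairing. This leaves two $V^*$-slots and sends $\Omega^{\otimes dM/2}$ to $\pm\Omega$.
- Apply $\int$ in the $X$-slots $3,\dots,M$.

By (5.2), integrating $([ij][jl])^{q-1}$ in the $j$-th variable gives $\pm[il]^{q-1}$. So the left side of (6.1) becomes
$$\pm[12]^{d}\otimes\Omega\ne0 .$$

The socle of $X$ is simple of highest weight $d>2$, and $d$ is not a weight of $k$ or of $V^{\otimes2}$. Hence
$$X^{SL_2}=0,\qquad (X\otimes V^*\otimes V^*)^{SL_2}=0. \tag{6.2}$$

Consider a term on the right of (6.1), after the contractions. Both of its factors have an $X$-slot, and one of them contains at most one of the slots $1,2$. In that factor, all but at most one of the $X$-slots are integrated. Once a single $X$-slot remains, the factor lies in one of the spaces (6.2), so it is zero. Thus the right side becomes zero, a contradiction. ∎

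**Remark 6.2.** The same argument, without the $V^*$-slots, shows that every $z_M$ is indecomposable in $T(X)^{SL_2}$. For odd $p$ and $q=p$, the module $X$ has a good filtration over $\mathbb Z$ and has dimension $n=2p-1$. So the first assertion of Corollary 4.1 can fail at $p=(n+1)/2$.

### Case (2)

Take $V=\{v\in k^p:\sum v_i=0\}$ and $X=V^{\otimes3}$. We first show that $T(X)^{SL(V)}$ is not finitely generated.

Let $H\subset SL(V)$ be generated by the cyclic permutation of coordinates. Define $\xi\in X^*$ by
$$\xi(v\otimes v'\otimes v'')=\sum_iv_iv_i'v_i''.$$
This functional is the sum of an $H$-orbit of size $p$. So it is $H$-invariant and vanishes on $X^H$.

Suppose $T(X)^{SL(V)}$ is finitely generated. Proposition 3.2, applied to the image of $SL(V)$ in $GL(X)$, gives $0\in\overline{SL(V)\xi}$. Apply Kempf's theorem to the group $\{g:\det g=\pm1\}$, which contains $\mathfrak S_p$. We obtain a nontrivial cocharacter $\tau$ of $SL(V)$ with $\tau(t)\xi\to0$, whose filtration of $V$ is $\mathfrak S_p$-stable.

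The only proper nonzero $\mathfrak S_p$-submodule of $V$ is the line through $e=(1,\dots,1)$. Indeed, a submodule containing a nonconstant vector contains a difference of two coordinate vectors, and such a difference generates $V$. Hence $V=ke\oplus V'$, with $\tau$-weights $(p-2)a$ and $-a$ for some $a>0$.

The bilinear form $\xi(e\otimes v\otimes v')=\sum v_iv_i'$ is nonzero and has $e$ in its radical. So it is nonzero on $V'$. Therefore $\xi$ has a component of weight $-(p-4)a<0$, contradicting $\tau(t)\xi\to0$.

It follows that $T(X)^{SL(V)}$ has indecomposable elements $z_1,z_2,\dots$ of strictly increasing positive degrees. Suppose $\hat z_j$ lies in the ideal generated by its predecessors. Contract all the $V^*$-slots in (6.1) against copies of the antisymmetric invariant in $V^{\otimes(p-1)}$. This tensor pairs with $\Omega$ to give $(p-1)!\ne0$. The result expresses $z_j$ as a sum of permuted products of invariants of positive degree, a contradiction. ∎

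## 7. Proof of Theorem D

The ring $S$ satisfies the ascending chain condition even on $\mathfrak S_\infty$-stable ideals, by a theorem of Cohen (see [HS]). If $G$ is linearly reductive, the Reynolds operator gives $IS\cap S^G=I$ for every ideal $I\subset S^G$. This proves one direction.

Suppose $G$ is not linearly reductive. By Nagata's theorem, either $p$ divides $|G/G^0|$ or $G^0$ is not a torus. In the first case, Theorem A(1) shows that the ideal of positive-degree invariants is not generated in bounded degree, so the chain condition fails.

Assume from now on that $G^0$ is not a torus. Then $n\ge2$ and $G^0\subset SL(W)$. Choose a power $q>1$ of $p$ with $\det^{q-1}=1$ on $G$. Put
$$D=n(q-1),\qquad B_M=S_M^G,\qquad K_M=\operatorname{Frac}S_M .$$
Let $K_M^q$ be the subfield of $q$-th powers. Extend the map of Section 5 to a $K_M^q$-linear map $\Phi\colon K_M\to K_M^q$.

### Step 1. A modified trace

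Let $H$ be the kernel of the $q$-power Frobenius of $G$. Let $\mathcal D=k[H]^*$, with counit $\varepsilon$ and antipode $\sigma$. It acts $K_M^q$-linearly on $K_M$ and commutes with $GL_M$.

Frobenius kernels of reductive groups are unimodular [H]. So $\mathcal D$ has a nonzero two-sided integral $\Lambda$, and $\sigma(\Lambda)=\eta\Lambda$ for some $\eta\in k^\times$. Since $H$ contains $\alpha_p$, it is not linearly reductive. Maschke's theorem for Hopf algebras gives $\varepsilon(\Lambda)=0$.

By (5.1), $\Phi$ is $G^0$-equivariant, and $H$ acts trivially on its values. Hence $\Phi(\delta f)=\varepsilon(\delta)\Phi(f)$ for $\delta\in\mathcal D$. Consequently
$$\Phi(\Lambda f)=0,\qquad \Phi(f\cdot\Lambda g)=\eta\,\Phi(\Lambda f\cdot g). \tag{7.1}$$

The ring $S_n\cong k[\operatorname{End}W]$ surjects $H$-equivariantly onto $k[H]$, so $\mathcal D$ acts faithfully on $S_n$. Choose a multihomogeneous $v\in S_n$ with $\Lambda v\ne0$. Since $\Lambda v$ is $H$-invariant, $u=v/\Lambda v$ satisfies $\Lambda u=1$. It has multidegree zero. For $M\ge2n$, define
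$$\phi_M(f)=\Phi(uf)\qquad(f\in K_M^H).$$

If $u'\in K_M$ also satisfies $\Lambda u'=1$, then (7.1) gives
$$\phi_M(f)=\Phi(uf\cdot\Lambda u')=\eta\,\Phi(u'f). \tag{7.2}$$

We need four properties.

**(i)** *For $\gamma\in GL_M$, $\phi_M(\gamma f)$ is a scalar multiple of $\gamma\phi_M(f)$.*

Use (7.2) with $u'=\gamma u$, and then (5.1).

**(ii)** *If $f\in B_M$ has multidegree $\alpha$, then $\phi_M(f)$ is a polynomial of multidegree $\alpha-(D,\dots,D)$.*

The degree is clear. By definition, $\phi_M(f)$ has a denominator involving only $\xi_1,\dots,\xi_n$. By (7.2), it also has one involving only $\xi_{n+1},\dots,\xi_{2n}$. These are coprime.

**(iii)** *If $M>N\ge2n$, and $f\in B_M$ has degree $D$ in each of $\xi_{N+1},\dots,\xi_M$, then $\phi_M(f)=\phi_N\big(\int_{\xi_{N+1}}\cdots\int_{\xi_M}f\big)$.*

This follows from the definitions, since $u$ does not involve those variables.

**(iv)** *If $j\ge1$ and $g\in B_j$ has multidegree $(D,\dots,D)$, then $\int_{\xi_1}\cdots\int_{\xi_j}g=0$.*

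Replacing $g$ by a product of copies in disjoint variables, we may assume $j\ge n$. The integral then equals $\Phi(g)=\Phi(\Lambda(ug))=0$.

### Step 2. Nonvanishing

Put $K=K_{2n}$ and $F=\operatorname{Frac}B_{2n}$. We claim that $K^H=FK^q$.

Let $O\subset(W^*)^{2n}$ be the open set where $\Delta=[\xi_1,\dots,\xi_n]$ is nonzero. Then $O\cong GL(W)\times\mathbb A^{n^2}$, with $G$ acting by translation on the first factor. The quotient $O/G$ is affine, with coordinate ring $B_{2n}[\Delta^{1-q}]$.

The map $O\to O/G$ is smooth of relative dimension $\dim G$, so $[K:FK^q]=q^{\dim G}$. The map $O\to O/H$ is an $H$-torsor, so $[K:K^H]=q^{\dim G}$. Since $FK^q\subset K^H$, the claim follows.

The $K^q$-span of $B_{2n}$ is a finite-dimensional domain over $K^q$, hence a field. So it equals $K^H$. Put $c=P(\xi_1,\dots,\xi_{2n})\in B_{2n}$. Then $cB_{2n}$ also spans $K^H$.

The $K^q$-linear map $\phi_{2n}$ is nonzero, because $\phi_{2n}(\Lambda w)=\eta\Phi(w)$ by (7.1). So there is a multihomogeneous $a\in B_{2n}$ with $\phi_{2n}(ac)\ne0$.

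For $N\ge2n$, define
$$f_N=a\cdot P(\xi_1,\dots,\xi_n,\ \xi_{2n+1},\dots,\xi_N,\ \xi_{n+1},\dots,\xi_{2n})\in B_N .$$
By Lemma 5.1 and (iii),
$$\phi_N(f_N)=\pm\phi_{2n}(ac)\ne0 .$$
Also, $\deg f_M-\deg f_N=(M-N)D$.

### Step 3. The ascending chain

Suppose $f_M$ lies in the $GL_\infty$-stable ideal generated by $f_{2n},\dots,f_{M-1}$. Set $\xi_i=0$ for $i>M$. Since $GL_M$ is dense in $\operatorname{End}(k^M)$, we obtain
$$f_M=\sum_i\gamma_i(g_if_{N_i}),\qquad \gamma_i\in GL_M,\quad g_i\in B_M,\quad N_i<M .$$
We may take each $g_i$ multihomogeneous of total degree $(M-N_i)D$. Since $\phi_M(f_M)\neq0$, property (i) shows that some pair $(g,N)=(g_i,N_i)$ has $\phi_M(gf_N)\ne0$.

By (ii), $gf_N$ has degree at least $D$ in every variable. The polynomial $f_N$ does not involve $\xi_{N+1},\dots,\xi_M$, so $g$ has degree at least $D$ in each of these. This uses up the total degree of $g$. Hence $g$ has degree exactly $D$ in each of these variables and involves no others.

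By (iii) and (iv),
$$\phi_M(gf_N)=\phi_N(f_N)\int_{\xi_{N+1}}\!\!\cdots\int_{\xi_M}g=0,$$
a contradiction. So the $GL_\infty$-stable ideals generated by $f_{2n},\dots,f_M$ increase strictly with $M$. ∎
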